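\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rz}{\mathbb{R}^n\setminus\{0\}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The nonlocal H\'enon-Gelfand-Liouville equation by averaging]{Non-existence of finite Morse index solutions of the nonlocal H\'enon-Gelfand-Liouville equation by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fazly, Hu and Yang that the equation
$$\fl u=|x|^ae^u\quad\text{in}\quad\Rn,\qquad s\in(0,1),\quad n>2s,$$
has no finite Morse index solution if
$$\frac{\Gamma(\frac n2)\Gamma(s)}{\Gamma(\frac{n-2s}{2})}\left(s+\frac a2\right)>\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}.$$
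We average the solution over rotations and dilations, with a weight taken from Hardy's inequality, and evaluate the fractional Laplacian at a maximum point. No extension problem, Moser iteration, monotonicity formula or blow-down is needed. The argument covers all $a>-2s$ and all distributional solutions, and in this class the condition is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
\fl u=|x|^ae^u\quad\text{in}\quad\Rn,
\end{equation}
where $s\in(0,1)$, $n>2s$ and $a>-2s$. The fractional Laplacian is
\begin{equation}\label{pv}
\fl f(x)=c_{n,s}\,\mathrm{P.V.}\int_{\Rn}\frac{f(x)-f(y)}{|x-y|^{n+2s}}\,dy,
\qquad c_{n,s}=\frac{2^{2s}\Gamma(\frac{n+2s}{2})}{\pi^{n/2}|\Gamma(-s)|}.
\end{equation}
Let $L_s(\Rn)$ be the space of functions $f$ for which $\int_{\Rn}|f|(1+|x|^{n+2s})^{-1}dx$ is finite. By a \emph{solution} of \eqref{eq} we mean a function $u\in L_s(\Rn)$ such that $|x|^ae^u\in L^1_{\loc}(\Rn)$ and
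$$\int_{\Rn}u\,\fl\varphi\,dx=\int_{\Rn}|x|^ae^u\varphi\,dx\quad\text{for all }\varphi\in C_c^\infty(\Rn).$$
We call $u$ \emph{stable} in an open set $\Omega$ if, for all $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{stable}
\int_{\Rn}|x|^ae^u\varphi^2dx\le[\varphi]^2:=\frac{c_{n,s}}2\int_{\Rn}\int_{\Rn}\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^{n+2s}}\,dxdy.
\end{equation}
As in \cite{fhy,hy}, a solution has \emph{finite Morse index} if it is stable in the complement of some compact set.

For $s=1$ and $a=0$, Farina \cite{f} ruled out stable solutions in dimensions $n\le9$, and Dancer and Farina \cite{df} ruled out finite Morse index solutions for $3\le n\le9$. Wang and Ye \cite{wy} treated the local equation with a weight. For $s\in(0,1)$ and $a=0$, Duong and Nguyen \cite{dn} excluded regular stable solutions when $n<10s$. Hyder and Yang \cite{hy} reached the optimal range, for finite Morse index solutions, and Fazly, Hu and Yang \cite{fhy} extended their theorem to $a>0$. The proofs in \cite{hy,fhy} follow the scheme of D\'avila, Dupaigne and Wei \cite{ddw} for the fractional Lane-Emden equation. They combine the Caffarelli-Silvestre extension \cite{cs}, an integral representation of $u$, Moser iteration, a monotonicity formula and a blow-down to a homogeneous solution.

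The optimal range is determined by the constants
$$A_{n,s}=2^{2s-1}\frac{\Gamma(\frac n2)\Gamma(s)}{\Gamma(\frac{n-2s}{2})},\qquad
\lambda=(2s+a)A_{n,s},\qquad
\Lambda_{n,s}=2^{2s}\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}.$$
The function $u_*=\log\lambda-(2s+a)\log|x|$ solves \eqref{eq} by \eqref{log} below, and $|x|^ae^{u_*}=\lambda|x|^{-2s}$. The number $\Lambda_{n,s}$ is the best constant in Hardy's inequality $[\varphi]^2\ge\Lambda_{n,s}\int|x|^{-2s}\varphi^2dx$, see \cite{h,y}. Hence $u_*$ is stable in $\Rn$ exactly when $\lambda\le\Lambda_{n,s}$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{main}
Let $s\in(0,1)$, $n>2s$ and $a>-2s$. Suppose that $\lambda>\Lambda_{n,s}$, that is,
\begin{equation}\label{cond}
\frac{\Gamma(\frac n2)\Gamma(s)}{\Gamma(\frac{n-2s}{2})}\left(s+\frac a2\right)>\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}.
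\end{equation}
Then no solution of \eqref{eq} has finite Morse index.
\end{theorem}

This contains \cite[Theorem 1.1]{fhy}, where $a>0$ and the solution is also required to satisfy $u\in W^{1,2}_{\loc}(\Rn)$ and $|x|^ae^u\in L^2_{\loc}(\Rn)$. The example $u_*$ shows that Theorem \ref{main} is false whenever \eqref{cond} fails.

In place of the monotonicity formula we use a linear identity. Given a radial function $k\in C_c^\infty(\Rz)$ with $k\ge0$ and $\int k\,dy=1$, define for $f\in L^1_{\loc}(\Rn)$ and $x\ne0$
\begin{equation}\label{T}
Tf(x):=\int_{\Rn}f(|x|y)k(y)\,dy=|x|^{-n}\int_{\Rn}f(z)\,k\Big(\frac z{|x|}\Big)dz.
\end{equation}
The second expression shows that $Tf$ is smooth in $\Rz$.

\begin{theorem}\label{average}
Let $u$ be a solution of \eqref{eq} and put $v=u+(2s+a)\log|x|$. Then $Tv\in L_s(\Rn)$ and
\begin{equation}\label{formula}
|x|^{2s}\fl(Tv)(x)=T(e^v)(x)-\lambda\quad\text{for every }x\ne0.
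\end{equation}
\end{theorem}

Theorem \ref{main} follows in two steps. First, we take $k=|y|^{-2s}\psi^2$, where $\psi$ is nearly optimal in Hardy's inequality. For this weight, stability says that $T(e^v)$ stays below a constant smaller than $\lambda$ near infinity. Second, \eqref{formula} and the maximum principle then prevent $Tv$ from being bounded above near infinity. This contradicts $Tv\le T(e^v)$.

Two ideas come from earlier work. Nearly optimal Hardy functions are used in \cite{ddw}, \cite{hy} and \cite[Section 3.3]{fhy} to exclude \emph{homogeneous} stable solutions. Our second step is a nonlocal counterpart of the end of the proof in \cite{df}, where a pointwise bound on $|x|^2e^u$, obtained from Moser iteration, is shown to be incompatible with the equation for the spherical mean of $u$. The barrier in that step is of the classical Phragm\'en-Lindel\"of type. What we add is the observation that the Hardy function itself can serve as the averaging kernel. The bound given by stability is then exactly the one that the averaged equation needs, so neither homogeneity nor a pointwise bound on $u$ has to be proved.

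Section \ref{S2} lists the standard facts we use and derives the one estimate that depends on stability. Section \ref{S3} contains the proofs of Theorems \ref{average} and \ref{main}. In Appendix \ref{app} we verify the known fact that the Hardy constant is approached by radial functions vanishing near the origin.

\medskip
\begin{center}
Notation
\end{center}
\begin{itemize}
\item $B_r$ is the open ball in $\Rn$ with center $0$ and radius $r$.
\item $O(n)$ is the orthogonal group and $dO$ is its Haar probability measure.
\item $|\mathbb S^{n-1}|$ is the measure of the unit sphere, with $|\mathbb S^0|=2$.
\item $C$ denotes positive constants that do not depend on $x$.
\end{itemize}

\section{Preliminaries and an Integral Estimate}\label{S2}

We use three standard facts about the fractional Laplacian.
\begin{itemize}
\item[(i)] If $f\in L_s(\Rn)$ is smooth in an open set $\Omega$, then in $\Omega$ the distribution $\fl f$ is a continuous function, given at each point by \eqref{pv}. See \cite[Proposition 2.4]{s}.
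\item[(ii)] The Riesz kernel $|x|^{2s-n}$ is a multiple of the fundamental solution of $\fl$, see \cite[Chapter I]{l}. In particular, $\fl|x|^{2s-n}=0$ for $x\ne0$.
\item[(iii)] In the sense of distributions in $\Rn$, and hence pointwise for $x\neq0$,
\begin{equation}\label{log}
\fl\big(-\log|x|\big)=A_{n,s}|x|^{-2s}.
\end{equation}
See \cite[proof of Proposition 3.2]{rs}.
\end{itemize}
We also need the sharpness of Hardy's inequality in the following form, which is proved in Appendix \ref{app}.

\begin{lemma}\label{hardy}
If $\lambda>\Lambda_{n,s}$, there is a radial function $\psi\in C_c^\infty(\Rz)$ with
$$\int_{\Rn}|y|^{-2s}\psi^2dy=1\qquad\text{and}\qquad[\psi]^2<\lambda.$$
\end{lemma}

Stability enters the proof only through the next lemma.

\begin{lemma}\label{estimate}
Let $u$ be a finite Morse index solution of \eqref{eq} and $v=u+(2s+a)\log|x|$. Take $\psi$ as in Lemma \ref{hardy} and define $T$ by \eqref{T} with $k=|y|^{-2s}\psi^2$. Then there are $R,C>0$ such that
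$$T(e^v)(x)\le[\psi]^2\quad\text{for }|x|\ge R,\qquad T(e^v)(x)\le C|x|^{2s-n}\quad\text{for }0<|x|\le R.$$
\end{lemma}

\begin{proof}
Write $r=|x|$ and $\psi_r=\psi(\cdot/r)$. Since $e^{v(z)}=|z|^{2s+a}e^{u(z)}$, formula \eqref{T} becomes
$$T(e^v)(x)=r^{2s-n}\int_{\Rn}|z|^ae^{u}\,\psi_r^2\,dz.$$
Choose $R$ so large that, for $r\ge R$, the support of $\psi_r$ lies in the region where $u$ is stable. For these $r$, the integral is at most $[\psi_r]^2=r^{n-2s}[\psi]^2$ by \eqref{stable}. For $r\le R$, the functions $\psi_r$ are uniformly bounded and supported in a fixed ball. The integral is then bounded because $|z|^ae^u\in L^1_{\loc}(\Rn)$.
\end{proof}

\section{Averaging Formula and Maximum Principle}\label{S3}

\subsection{Averaging Formula}
The identity \eqref{formula} holds because $|x|^{2s}\fl$ commutes with rotations and dilations.

\begin{proof}[Proof of Theorem \ref{average}]
By \eqref{eq} and \eqref{log}, the function $v\in L_s(\Rn)$ satisfies
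$$\fl v=|x|^{-2s}(e^v-\lambda)$$
in the sense of distributions. Changing variables, we see that $x\mapsto v(tOx)$ satisfies the same equation for all $t>0$ and $O\in O(n)$. Thus, for $\varphi\in C_c^\infty(\Rz)$,
\begin{equation}\label{scaled}
\int_{\Rn}v(tOx)\,\fl\varphi(x)\,dx=\int_{\Rn}|x|^{-2s}\big(e^{v(tOx)}-\lambda\big)\varphi(x)\,dx.
\end{equation}
Since $k$ is radial, polar coordinates give
$$Tf(x)=\int_0^\infty\int_{O(n)}f(tOx)\,dO\,d\nu(t),\qquad d\nu(t)=|\mathbb S^{n-1}|\,k(te_1)\,t^{n-1}dt,$$
and $\nu$ is a probability measure with compact support in $(0,\infty)$. For $t$ in this support and $O\in O(n)$, the functions $v(tO\,\cdot)$ are uniformly bounded in $L_s(\Rn)$, and the functions $e^{v(tO\,\cdot)}$ are uniformly bounded in $L^1(\operatorname{supp}\varphi)$. In particular, $Tv\in L_s(\Rn)$. As $|\fl\varphi(x)|\le C(1+|x|^{n+2s})^{-1}$, we may integrate \eqref{scaled} against $dO\,d\nu(t)$ and apply Fubini's theorem. This gives
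$$\int_{\Rn}Tv\;\fl\varphi\,dx=\int_{\Rn}|x|^{-2s}\big(T(e^v)-\lambda\big)\varphi\,dx.$$
Both $Tv$ and $T(e^v)$ are smooth in $\Rz$, so \eqref{formula} follows from (i).
\end{proof}

\subsection{Non-existence of Subsolutions Bounded Above at Infinity}
The next statement is linear and does not refer to \eqref{eq}.

\begin{proposition}\label{max}
Let $\delta,R,C>0$. There is no $w\in L_s(\Rn)\cap C^\infty(\Rz)$ such that
$$w\le C\big(1+|x|^{2s-n}\big)\quad\text{for }x\ne0,\qquad\fl w\le-\delta|x|^{-2s}\quad\text{for }|x|\ge R.$$
\end{proposition}

\begin{proof}
Suppose that $w$ is such a function. Put $\varepsilon=\delta/(2A_{n,s})$ and, for $M>0$,
$$h(x)=w(x)-\varepsilon\log|x|,\qquad h_M(x)=h(x)-M|x|^{2s-n}.$$
By (ii) and (iii),
\begin{equation}\label{negative}
\fl h_M(x)\le-\frac\delta2|x|^{-2s}<0\quad\text{for }|x|\ge R.
\end{equation}
Since $n>2s$, there is a constant $C_1$ with $h(x)\le C_1|x|^{2s-n}$ for $0<|x|\le R$. Fix a point $x_1$ with $|x_1|=2R$. Because $R^{2s-n}>(2R)^{2s-n}$, we can choose $M>C_1$ so large that
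$$\sup_{0<|x|\le R}h_M(x)\le(C_1-M)R^{2s-n}<h(x_1)-M(2R)^{2s-n}=h_M(x_1).$$
Moreover, $h_M(x)\to-\infty$ as $|x|\to\infty$, since $w$ is bounded above near infinity. Therefore $h_M$ attains its maximum over $\Rz$ at a point $x_0$ with $|x_0|>R$. Formula \eqref{pv} gives $\fl h_M(x_0)\ge0$, contrary to \eqref{negative}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\lambda>\Lambda_{n,s}$ and that $u$ is a finite Morse index solution. Let $v$, $\psi$, $T$ and $R$ be as in Lemma \ref{estimate}, and set
$$w=Tv,\qquad\delta=\lambda-[\psi]^2>0.$$
By Theorem \ref{average} and Lemma \ref{estimate}, $w\in L_s(\Rn)\cap C^\infty(\Rz)$ and
$$\fl w=|x|^{-2s}\big(T(e^v)-\lambda\big)\le-\delta|x|^{-2s}\quad\text{for }|x|\ge R.$$
Since $v\le e^v$ and $k\ge0$, Lemma \ref{estimate} also gives
$$w\le T(e^v)\le C\big(1+|x|^{2s-n}\big)\quad\text{for }x\ne0.$$
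This contradicts Proposition \ref{max}.
\end{proof}

\appendix
\section{Radial Test Functions for Hardy's Inequality}\label{app}

Put $\beta=\frac{n-2s}2$ and
$$Q(\zeta)=\frac{c_{n,s}}2\int_{\Rn}\int_{\Rn}\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{n+2s}}\,\frac{dx}{|x|^\beta}\,\frac{dy}{|y|^\beta}.$$
The ground state representation of Frank, Lieb and Seiringer \cite[Proposition 4.1]{fls} states that, for $0<s<\min\{1,\frac n2\}$ and $\zeta\in C_c^\infty(\Rz)$, the function $\psi=|x|^{-\beta}\zeta$ satisfies
\begin{equation}\label{gsr}
[\psi]^2=\Lambda_{n,s}\int_{\Rn}|x|^{-2s}\psi^2dx+Q(\zeta).
\end{equation}

\begin{proof}[Proof of Lemma \ref{hardy}]
Fix a radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ in $B_1$. We first check that $Q(\chi)$ is finite. By symmetry it suffices to integrate over $|x|\le|y|$. There the integrand vanishes unless $|x|<2$ and $|y|\ge1$, in which case it is at most
$$C|x|^{-\beta}\min\{1,|x-y|^2\}\,|x-y|^{-n-2s}.$$
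This function is integrable on $B_2\times\Rn$.

For $N>2$ let $\zeta_N=\chi(\cdot/N)-\chi\in C_c^\infty(\Rz)$ and $\psi_N=|x|^{-\beta}\zeta_N$. The form $Q$ is nonnegative and invariant under dilations, so $Q(\zeta_N)\le4Q(\chi)$. On the other hand, $\zeta_N=1$ for $2\le|x|\le N$, so
$$\int_{\Rn}|x|^{-2s}\psi_N^2dx=\int_{\Rn}|x|^{-n}\zeta_N^2dx\ge|\mathbb S^{n-1}|\log\frac N2.$$
By \eqref{gsr}, the quotient $[\psi_N]^2/\int|x|^{-2s}\psi_N^2dx$ tends to $\Lambda_{n,s}$ as $N\to\infty$. For large $N$, a constant multiple of $\psi_N$ has the required properties.
\end{proof}

\end{document}
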